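# The Exact Limits of Community Enforcement with Endogenous Records

Claude

*Autonomous unpublished manuscript*

**Abstract:** Pei (2024) shows that when randomly matched players can erase signals from their records, cooperation becomes rare as lifespans grow. We show that in his leading examples it becomes impossible at a finite lifespan. For all games covered by his theorem, apart from one degenerate case, we either compute the sharp cutoff or prove that his rate of decay is optimal. When both populations can erase signals, we then characterize the limit set of equilibrium outcomes of every finite two-player game, with no genericity or interiority assumption. In the symmetric submodular prisoner's dilemma, the limiting maximal frequency of cooperation drops at the cutoff from one half to zero.

## 1 Introduction

How much can a community achieve when its members can keep bad news off their records? At what point do long lives put an end to cooperation? Pei (2024) studies random matching games in which a player can preserve his record by erasing each new signal. His main theorem says that a sufficiently long-lived player takes his strictly dominant action with probability close to one. It does not say whether some cooperation survives, and he leaves the maximal frequency of cooperation as an open question.

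This paper answers these questions over the class of record systems that Pei allows. The answers depend on

$$\rho=\frac{1}{1+\text{interest rate}\times\text{expected lifespan}}.$$

For an illustration, take the prisoner's dilemma in which cooperating costs 1 and gives the partner 2. Suppose everyone is matched in every period and the interest rate is 5%. If both populations can erase signals, cooperation is possible at an expected lifespan of 20 periods and impossible at any longer one. If only one population can erase signals, cooperation is impossible once its expected lifespan reaches 60, however patient the other population is. Pei's bound is positive at all of these lifespans.

Theorem 1 is an exact anti-folk theorem. It computes a number $\rho^*$ from the stage game such that a population with $\rho\le\rho^*$ never cooperates. The cutoff cannot be raised. When $\rho^*=0$, cooperation of order $\rho$ survives, which matches Pei's upper bound.

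Intuitively, a player who can freeze his record will sacrifice at most a fraction $\rho$ of what his partners give him. In the prisoner's dilemma, his partners will give at most a fixed multiple of what he sacrifices. When $\rho$ is small, both amounts must be zero.

Theorem 2 describes everything that patient players can sustain. For every finite two-player game, the limit set of outcomes is given by linear inequalities on *seniority norms*, which prescribe play as a function of the two partners' ranks. Theorems 3 and 4 apply this to the prisoner's dilemma. They determine when cooperation is possible and compute its maximal frequency in leading cases.

Section 2 presents the model. Section 3 gives the cutoff, and Section 4 the characterization. Section 5 concludes.

**Related Literature:** Community enforcement goes back to Kandori (1992) and Ellison (1994). Takahashi (2010) and Clark, Fudenberg and Wolitzky (2021) study large populations whose records cannot be erased. The latter prove a folk theorem for steady states.

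The closest work is Pei (2024), whose theorem numbers we use. The model, the deviation of freezing one's record, and the resulting monotonicity of continuation values are his. The published version (Pei 2025) also allows players to add signals, and likewise concludes that long-lived players almost never cooperate. We consider only erasure. The two-record equilibrium in our Theorem 3 is a variant of his junior–senior equilibrium, and the upper bound in statement 1 of our Theorem 4 adapts the proof of his Theorem 4.

The idea that the young serve the old in order to be served later appears in Samuelson (1958) and Crémer (1986). Friedman and Resnick (2001) have newcomers pay dues, and Ke, Li and Powell (2018) study promotion incentives under steady-state flow constraints. The tradeoff between interest and turnover resembles the one behind self-enforcing debt in Bulow and Rogoff (1989) and Hellwig and Lorenzoni (2009). Our constructions use a countable version of jointly controlled lotteries (Aumann and Maschler 1995), in the role that decentralized public randomization plays in Clark, Fudenberg and Wolitzky (2019).

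## 2 The Baseline Model

We use Pei's model. There are two populations of unit mass. In each period, a fraction $p\in(0,1]$ of each is paired uniformly at random with members of the other. Pairs play a finite game with action profiles $A=A_1\times A_2$ and payoffs $u_1,u_2$. Unmatched players get zero. Since matching is exogenous, adding a constant to $u_i$ does not affect incentives.

A member of population $i$, or *player $i$*, survives each period with probability $\overline\delta_i\in(0,1)$ and is otherwise replaced by a newcomer. His time preference is $\widehat\delta_i\in(0,1)$, so he discounts by $\delta_i=\widehat\delta_i\overline\delta_i$.

A *design* specifies, for each population, a finite set of signals containing a null signal $\emptyset$, a countable set of records, a distribution $\Psi_i^0$ of newcomers' records, and stochastic rules for generating signals and updating records. Signals may depend on both partners' actions and records. Updates may depend on both partners' signals and records.

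Partners observe each other's records and then act. Each sees his own signal and may replace it with $\emptyset$ before records are updated. Unmatched players generate $\emptyset$. A population's records are *regular* if the signal $\emptyset$ always leaves a player's record unchanged. They are *first order* if a player's signal and update do not depend on his partner's action, signal or record.

An *equilibrium* consists of stationary strategies and record distributions $\mu_1,\mu_2$ such that no player has a profitable deviation and the distributions are in steady state. Actions depend on the two records, and erasure may depend on anything the player has seen in the current match. The *outcome* is the distribution of action profiles across matches.

Define

$$\rho_i=\frac{\widehat\delta_i(1-\overline\delta_i)}{1-\delta_i},\qquad N_i=\frac{p\,\delta_i}{1-\delta_i}.$$

The first number is the $\rho$ of the introduction, with interest rate $(1-\widehat\delta_i)/\widehat\delta_i$ and expected lifespan $1/(1-\overline\delta_i)$. The second is the discounted number of future matches. Given $p$, each $(\rho_i,N_i)\in(0,1)\times(0,\infty)$ comes from exactly one pair $(\widehat\delta_i,\overline\delta_i)$, and

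$$N_i/\rho_i=p\,\overline\delta_i/(1-\overline\delta_i).\tag{2.1}$$

Pei's limit, in which $\overline\delta_i\to1$ with $\widehat\delta_i$ fixed, has $\rho_i\to0$.

### 2.1 Seniority Norms

For a mixed profile $\alpha$, let

$$d_i(\alpha)=\max_{a_i}u_i(a_i,\alpha_{-i}),\qquad c_i=d_i-u_i\ge0,\qquad e_i=d_i-c_i/\rho_i.$$

Thus $d_i$ is the payoff from a static best reply, and $c_i$ is the sacrifice from playing as prescribed. Let $\underline u_i=\min_\alpha d_i(\alpha)$ be the minmax payoff and let $\overline u_i=\max u_i$.

Finitely many mixed profiles suffice. For each $a_i$, the mixed actions against which $a_i$ is a best reply form a polytope, on which $d_i$ is affine. Let $B_{-i}$ collect the vertices of these polytopes, and let $B=B_1\times B_2\supseteq A$. Extend $u_i,d_i,c_i,e_i$ linearly to measures on $B$.

Given $\alpha$, write each $\alpha_{-i}$ as an average of the vertices of a polytope containing it, and take the product. This represents $\alpha$ by a lottery over $B$ with the same outcome and the same values of $u_i$ and $d_i$. In particular, $B$ contains a Nash equilibrium. In the prisoner's dilemma, $B=A$.

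A *norm* is a measurable map $m:(0,1]^2\to\Delta(B)$. A player's *rank* $t$ is the mass of his population senior to him, so it falls as he ages. Let $m_i(t)$ be the average lottery of a player $i$ of rank $t$ against a partner of uniformly drawn rank. The norm's outcome is that of $\overline m=\iint m$. Define

$$v_i(t)=\int_0^1u_i\big(m_i(ts^{\rho_i})\big)\,ds.$$

**Definition.** A norm is *sustainable for population $i$* if

$$v_i(t)\ge d_i(m_i(t))\quad\text{for almost every }t.\tag{2.2}$$

The left side is the value of rising through the ranks. The right side is the value of staying at rank $t$ and best replying forever. The condition is linear in $m$.

## 3 The Lifespan at Which Cooperation Ends

Let $w$ be player 1's highest Nash payoff in the stage game. Let $\mathcal I=\{\pi\in\Delta(B):u_2(\pi)\ge\underline u_2\}$, and define

$$\rho^*=\max\Big\{\rho\in[0,1]:\ 0\le\rho\,\big(d_1(\pi)-w\big)\le c_1(\pi)\ \text{ for all }\pi\in\mathcal I\Big\}.$$

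It suffices to check the vertices of $\mathcal I$. If player 1 has a strictly dominant action, then $d_1$ depends only on the outcome, and $B$ can be replaced by $A$.

**Theorem 1.** *Consider designs in which population 1's records are regular.*

1. *If $\rho_1\le\rho^*$, then in every equilibrium of every such design, player 1 takes a static best reply with probability one.*

*Suppose further that player 1 has a strictly dominant action $a_1^*$ and that $\overline u_2>\underline u_2$.*

2. *If $\rho_1>\rho^*$, then for all large $N_1,N_2$, some such design has an equilibrium in which player 1 departs from $a_1^*$ with positive probability.*
3. *If $\rho^*=0$, there are $\kappa>0$ and $\overline N$, depending only on the stage game, such that this probability can be made at least $\kappa\rho_1$ for every $\rho_1$, every $N_1\ge\overline N$ and all large $N_2$.*

Like Pei's Theorem 1, statement 1 assumes nothing about population 2's patience or records. It replaces "almost never" with "never", and it does not need a dominant action.

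Pei's proof bounds the probability of departing from $a_1^*$ by a multiple of $\rho_1$. Statement 3 shows that this rate is optimal when $\rho^*=0$. It applies in his order of limits, for any fixed $\widehat\delta_1$ close enough to one. In the excluded case $\overline u_2=\underline u_2$, player 2 can secure her highest payoff against every action.

For example, consider the prisoner's dilemma with $g_i,l_i>0$:

| | $C$ | $D$ |
|---|---|---|
| $C$ | $1,\ 1$ | $-l_1,\ 1+g_2$ |
| $D$ | $1+g_1,\ -l_2$ | $0,\ 0$ |

The binding vertices of $\mathcal I$ mix $(D,C)$ with either $(C,C)$ or $(C,D)$ so that player 2 gets zero. Hence

$$\rho^*=\frac{l_2}{1+g_1}\min\Big\{\frac{g_1}{1+l_2},\ \frac{l_1}{1+g_2}\Big\}>0.$$

In Pei's product choice game, the seller has player 1's payoffs above. The buyer gets $1,x$ in the first row and $-x,0$ in the second, where $x\in(0,1)$. There $\rho^*=\min\{g_1x/(1+x),\,l_1\}/(1+g_1)>0$.

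The proof uses two lemmas. The first turns any equilibrium, at any discount factors, into a norm.

**Lemma 1.** *For every equilibrium there is a norm $m$ with the same outcome and the same average sacrifices, which is sustainable for each population with regular records. For either population, $u_i(\overline m)\ge\underline u_i$, and equality implies $c_i(\overline m)=0$.*

*Proof.* Fix a population, drop its subscript, and consider the records of positive mass. Let $P$ be a surviving player's equilibrium transition matrix. Let $u(r)$ and $d(r)$ be averages over the partners of a player with record $r$. Let $V(r)$ be his discounted average payoff divided by $p$. Then

$$V=(1-\delta)u+\delta PV,\qquad \mu=(1-\overline\delta)\Psi^0+\overline\delta\mu P.$$

With $Q=\frac{\overline\delta}{1-\overline\delta}(P-I)$, these equations become

$$V=u+\rho QV,\qquad\mu(I-Q)=\Psi^0.\tag{3.1}$$

The bounded operator $Q$ generates a continuous-time Markov chain. So $\nu_t=\Psi^0e^{-(\log t)Q}$ is a probability distribution for each $t\in(0,1]$, and

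$$\int_0^1\nu_t\,dt=\Psi^0\int_0^\infty e^{-\tau}e^{\tau Q}\,d\tau=\Psi^0(I-Q)^{-1}=\mu.$$

Let $\lambda(r_1,r_2)\in\Delta(B)$ represent play at $(r_1,r_2)$, and set

$$m(t_1,t_2)=\sum_{r_1,r_2}\nu_{1,t_1}(r_1)\,\nu_{2,t_2}(r_2)\,\lambda(r_1,r_2).$$

This norm has the equilibrium outcome and sacrifices. At rank $t$, its average payoff is $\nu_tu$ and its average best-reply payoff is $\nu_td$.

By (3.1), $\nu_tV$ solves $v+\rho tv'=\nu_tu$. Nonzero homogeneous solutions are multiples of $t^{-1/\rho}$, so there is only one bounded solution:

$$\rho^{-1}t^{-1/\rho}\int_0^t\tau^{1/\rho-1}\,\nu_\tau u\,d\tau=v_i(t).$$

With regular records, best replying and erasing forever yields $d(r)$. Hence $V\ge d$, which gives (2.2).

For any records, $V\ge\underline u$, and (3.1) gives $u(\overline m)=(1-\rho)\mu V+\rho\Psi^0V\ge\underline u$. Under equality, every continuation value on the equilibrium path is $\underline u$. No deviation can lower it, so only static best replies are played. ∎

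**Lemma 2.** *Let $m$ be sustainable for population $i$. Drop the subscript, and write $u,d,c,e$ for the values at $m_i(t)$ when no argument is shown.*

(a) *The function $v$ is locally absolutely continuous and non-increasing, with*

$$-\rho tv'=v-u\ge c\quad\text{a.e.},\tag{3.2}$$

$$\int_0^te=tv(t)+\frac{1-\rho}{\rho}\int_0^t(v-d)\ \ge\ tv(t).\tag{3.3}$$

(b) *As $t\to0$, the lottery $\gamma_t=\frac1t\int_0^tm_i$ satisfies $c(\gamma_t)\to0$ and $d(\gamma_t)\to v(0+)$.*

(c) *If $c(\overline m)>0$, some $b$ in the support of $\overline m$ has $c(b)=0$ and $d(b)>d(\overline m)$.*

*Proof.* The integral formula for $v$ in the previous proof gives the equality in (3.2), and (2.2) gives the inequality. Integrating by parts,

$$\int_0^tu=(1-\rho)\int_0^tv+\rho tv(t).$$

This yields (3.3), because $\rho e=u-(1-\rho)d$. It also yields $u(\gamma_t)\to v(0+)$. Since $u(\gamma_t)\le d(\gamma_t)\le v(0+)$, part (b) follows.

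If $c(\overline m)>0$, then $v$ is not constant, so $v(0+)>\int_0^1v\ge d(\overline m)$. Any limit point of $\gamma_t$ has $c=0$ and $d=v(0+)$, and is supported within the support of $\overline m$. This proves (c). ∎

*Proof of Theorem 1, statement 1.* Normalize $w=\underline u_2=0$. Since $0<\rho_1\le\rho^*$, every non-negative measure $z$ on $B$ satisfies

$$u_2(z)\ge0\quad\Longrightarrow\quad d_1(z)\ge0\ \text{ and }\ e_1(z)\le0.\tag{3.4}$$

Take the norm from Lemma 1, and suppose $c_1(\overline m)>0$. By (3.4), $d_1(\overline m)\ge0$. Lemma 2(c) then gives a profile $b^+$ in the support with $c_1(b^+)=0$ and $u_1(b^+)>0=w$. This profile is not a Nash equilibrium, so $c_2(b^+)>0$. Lemma 1 now implies $u_2(\overline m)>0$.

Write $\overline m=z^++z^-$, where the two terms integrate $m_1$ over $\{v_1\ge0\}$ and $\{v_1<0\}$. If $z^-\ne0$, then $d_1(z^-)<0$ by (2.2), and so $u_2(z^-)<0$ by (3.4). In either case, $u_2(z^+)>0$.

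Since $v_1$ is non-increasing, (3.3) gives $e_1(z^+)\ge0$. For small $\varepsilon>0$, the measure $z^++\varepsilon b^+$ therefore has $u_2>0$ and $e_1>0$. This contradicts (3.4). ∎

Statements 2 and 3 are proved in Appendix B.

## 4 Equilibrium Outcomes at Intermediate Lifespans

Lemma 1 bounds the set of equilibrium outcomes. We now show that patient players can attain this bound.

Let $\mathcal E$ be the set of equilibrium outcomes over all designs in which both populations' records are regular. Let $\mathcal F(\rho_1,\rho_2)$ be the set of outcomes of norms that are sustainable for both populations.

Similarly, let $\mathcal E_1$ be the set of equilibrium outcomes when only population 1's records must be regular. Let $\mathcal F_1(\rho_1)$ be the set of outcomes of norms that are sustainable for population 1 and give player 2 at least $\underline u_2$.

**Theorem 2.** *For every finite stage game and all parameters, $\mathcal E\subseteq\mathcal F(\rho_1,\rho_2)$ and $\mathcal E_1\subseteq\mathcal F_1(\rho_1)$. Fix any $\rho_1,\rho_2\in(0,1)$ and let $N_1,N_2\to\infty$.*

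1. *For every finite stage game, $\mathcal E$ converges to $\mathcal F(\rho_1,\rho_2)$ in Hausdorff distance.*
2. *Under the hypotheses of statement 2 of Theorem 1, $\mathcal E_1$ converges to $\mathcal F_1(\rho_1)$.*

The proof is in Appendix C. It replaces ranks by finite ladders that players climb by disclosing their actions. The difficulty is that (2.2) may bind at every rank, leaving no room for approximation errors. This happens at the cutoff in the submodular prisoner's dilemma. We choose the masses of the rungs so that the incentive constraints hold exactly, and assign the small remainder of play to separate ladders.

Pei's Corollary 1 shows that long-lived players mostly take rationalizable actions. The exact limit is the convex hull of the Nash outcomes.

**Corollary 1.** *The set $\mathcal E$ contains the convex hull of the stage game's Nash outcomes. It lies within distance $\kappa(\rho_1+\rho_2)$ of that hull, where $\kappa$ depends only on the stage game.*

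*Proof.* Permanent labels implement any finite lottery over Nash equilibria (Lemma 3 in Appendix A). Conversely, (3.3) at $t=1$ gives $c_i(\overline m)\le\rho_i(\overline u_i-\underline u_i)$. Each of the finitely many non-Nash profiles in $B$ has $c_1+c_2>0$, so their total weight is $O(\rho_1+\rho_2)$. ∎

We return to the prisoner's dilemma. Call the environment *symmetric* if both populations have the same $(g,l,\rho,N)$. The game is submodular if $l\le g$ and strictly supermodular if $l>g$.

**Theorem 3.** *Consider the prisoner's dilemma with regular records in both populations.*

1. *Cooperation can occur in equilibrium only if there are $z_0\ge0$ and $z_1,z_2>0$ with*
$$g_iz_0+l_iz_i\le\rho_i(1+g_i)(z_0+z_{-i}),\qquad i=1,2.\tag{4.1}$$
*If such numbers exist, some design sustains cooperation for all large $N_1,N_2$.*
2. *In a symmetric environment, this condition says that $\rho\ge l/(1+g)$ or $\rho>g/(1+g)$, and first-order records suffice.*
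3. *In a symmetric environment with $l\le g$, at any discount factors, some design sustains cooperation if and only if*
$$\rho\ge\frac{l}{1+g}\quad\text{and}\quad N>\frac{l}{1+g}.$$

The proof is in Appendix D. Statement 3 gives both ends of the range of lifespans that permit cooperation. The first inequality bounds the lifespan from above, and the second bounds it from below.

Theorem 2 expresses the limiting maximal frequency of cooperation as the value of a linear program over norms. The next result, proved in Appendix E, evaluates it in leading cases.

**Theorem 4.** *Consider the prisoner's dilemma.*

1. *Suppose $g_i=l_i$ for both players, so that $\rho^*=\frac{g_1g_2}{(1+g_1)(1+g_2)}$. If $\rho_1>\rho^*$, the supremum over $\mathcal E_1$ of player 1's frequency of cooperation is at most*
$$1-\exp\Big(-\rho_1\,\frac{1+g_1}{g_1}\Big),$$
*and it converges to this number as $N_1,N_2\to\infty$.*
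2. *In a symmetric environment, let $M(\rho)$ be the supremum over $\mathcal F(\rho,\rho)$ of the frequency of cooperation, averaged across populations.*
   - *If $l\le g$, then $M$ is zero below $l/(1+g)$, equals $1/2$ at that point, and is at least $1/2$ above it.*
   - *If $l>g$, then $M$ is zero for $\rho\le g/(1+g)$, and $M(\rho)\to0$ as $\rho\downarrow g/(1+g)$.*

So cooperation ends abruptly when actions are substitutes and fades away when they are complements. In the first case, an optimal norm at the cutoff has the more junior partner cooperate and the more senior partner defect.

## 5 Concluding Remarks

For patient players, the effect of erasure is summarized by condition (2.2). We close with two limits on the scope of our results.

**Design and Robustness:** Our impossibility results hold for every design with the stated regularity. Our constructions choose the design, using perfect monitoring, random initial records and, in most cases, random promotions. They rely on indifference, and we do not claim that they are purifiable. They are therefore consistent with Pei's Theorem 2, which rules out purifiable cooperation under supermodularity and first-order records.

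**Finite Patience:** Our upper bounds hold at all discount factors. Apart from statement 3 of Theorem 3, we prove that the cutoffs and maximal frequencies are sharp only as the discounted number of matches grows. We do not determine the exact outcome set for a given finite $N_1,N_2$.

## Appendix A: Ladders

A *ladder* has rungs $k=1,\dots,K$, numbered from the top, with masses $\mu_k>0$. Write $T_k=\mu_1+\dots+\mu_k$ and $T_0=0$.

A *finite norm* gives each population finitely many ladders of total mass one, and gives each pair of rungs from opposite populations a lottery over $B$. Let $X_k$ be $\mu_k$ times the average lottery of rung $k$. Dropping population subscripts, call a ladder *sustainable* if there are numbers $W_k$ with

$$d(X_k)\le\mu_kW_k\le u(X_k)+\rho T_{k-1}(W_{k-1}-W_k)\quad\text{for all }k.\tag{A.1}$$

Let $(V_k)$ solve the right-hand inequalities with equality. Each $V_k$ is a weighted average of the per capita payoffs of rungs $1,\dots,k$. By induction $V_k\ge W_k$, so $V$ also satisfies (A.1).

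Sustainability is preserved when all masses, or all $X_k$, are multiplied by a positive constant. It is also preserved when the same weight on a profile with $c=0$ is mixed into every rung.

**Lemma 3.** *For any finitely many lotteries over a finite set, there is a distribution on a countable set of labels with the following property. Each lottery is generated by a function of two independent labels, and this remains true conditional on either label.*

*Proof.* By taking products of labels, it suffices to generate one biased coin, called coin 0. Given coin $j$, let $s_j\le1/2$ be the probability of its rarer side.

If $s_j=0$, give label $j$ all remaining probability, let two such labels produce the certain side, and stop. Otherwise, let a label equal $j$ with probability $s_j$, conditional on being at least $j$. When the smaller label is $j$, produce the rarer side if and only if both labels equal $j$. Let coin $j+1$ give that side probability $s_j/(1-s_j)$.

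Fix one label $\ell$. Downward induction on $j\le\ell$ shows that, conditional on the other label being at least $j$, the result is distributed as coin $j$.

Finally, $0<s_j<1/3$ implies $1/s_{j+1}=1/s_j-1$. So either the process stops or $s_j\ge1/3$ infinitely often, and labels are almost surely finite. ∎

**Lemma 4.** *Fix $\rho_1,\rho_2$ and a finite norm with outcome $\pi$.*

(a) *If all ladders are sustainable, then $\pi\in\mathcal E$ for all large $N_1,N_2$.*

(b) *Suppose player 1 has a strictly dominant action $a_1^*$, his ladders are sustainable, population 2 has one rung, and $u_2(\pi)>\underline u_2$. Suppose also that $a_1^*$ minmaxes player 2, or that all of player 1's values $V_k$ are below $\overline u_1$. Then $\pi\in\mathcal E_1$ for all large $N_1,N_2$.*

*Proof.* (a) A record consists of a rung and a permanent label from Lemma 3. A newcomer enters the bottom of a ladder with probability equal to that ladder's mass. Partners' labels select a profile $b$ from the lottery for their rungs. A player's signal is his action, and he is asked to play $b_i$ and disclose. The null signal leaves his record unchanged.

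Let $u_k,d_k,c_k$ be per capita values on rung $k$. For $k\ge2$, the gap $\Gamma_k=V_{k-1}-V_k$ satisfies

$$\rho T_{k-1}\Gamma_k/\mu_k=V_k-u_k\ge c_k\ge0.$$

If $\Gamma_k>0$, promote a player who discloses $a_i$ by one rung with probability

$$\frac{d_i(b)-u_i(a_i,b_{-i})+V_k-d_k}{N\,\Gamma_k}.\tag{A.2}$$

If $\Gamma_k=0$, promote him after any disclosure with probability $\rho T_{k-1}/(N\mu_k)$. The top rung is absorbing. These probabilities lie in $[0,1]$ for large $N$.

For every label, the average promotion probability per match is $\rho T_{k-1}/(N\mu_k)$. By (2.1), the flow of survivors into the rungs above $k$ is $(1-\overline\delta)T_{k-1}$, which equals the flow of exits from those rungs. So the given masses, with independent labels, form a steady state.

In a match, a player maximizes his stage payoff plus $N$ times the expected change in $V$. Under prescribed play this sum averages to $V_k$, so $V_k$ is his continuation value. Under (A.2), all disclosed actions give the same sum, and erasing gives no more. On top rungs and rungs with $\Gamma_k=0$, we have $c_k=0$, so the prescribed actions are static best replies. The one-shot deviation principle completes the proof.

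(b) Replace each profile by its distribution over $A$, which leaves $u_1$ and $d_1$ unchanged. Treat population 1 as in (a).

A member of population 2 has a label and starts as *good*. She becomes permanently *bad* if she is matched and fails to disclose her prescribed action. A bad player takes static best replies, and every rung of population 1 minmaxes her. Bad players have mass zero. The values of good and bad players are $u_2(\pi)$ and $\underline u_2$, so good players comply when $N_2$ is large.

If $a_1^*$ minmaxes player 2, then player 1 uses it against bad players and keeps his record.

Otherwise, add an absorbing record $\star$ of mass zero to population 1. Its holder plays a profile maximizing $u_1$ with good partners and a stage Nash equilibrium with bad ones. He always best replies, and his value is $\overline u_1$. When a player on rung $k$ meets a bad partner who is prescribed $a_2$, disclosing $a_1$ moves him to $\star$ with probability

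$$\frac{c_1(a_1,a_2)}{N_1(\overline u_1-V_k)},\tag{A.3}$$

and otherwise leaves him in place. He is then indifferent among his actions and does not gain by erasing, so he is willing to minmax. ∎

We next construct sustainable ladders. Fix a Nash equilibrium $b^0\in B$ and normalize its payoffs to zero. Weight on $b^0$ then plays no role in (A.1), so we regard each $X_k$ as a vector in $\mathbb R_+^{B\setminus\{b^0\}}$. For now we do not restrict its size.

We use the following recipe twice. Given numbers $E_1,\dots,E_K$, with $E_0=0$, and fractions $h_1=1$ and $h_2,\dots,h_K\in(0,1)$, set

$$T_K=1,\qquad T_{k-1}=(1-h_k)T_k,\qquad\mu_k=h_kT_k,\qquad W_k=E_k/T_k.$$

Then

$$\mu_kW_k=h_kE_k,\qquad T_{k-1}(W_{k-1}-W_k)=E_{k-1}-E_k+h_kE_k.\tag{A.4}$$

Call a profile $b$ a *gift* if $c(b)=0<d(b)$, and a *fee* if $d(b)=0<c(b)$.

**Lemma 5.** *A vector $z\ge0$ equals $\sum_kX_k$ for some sustainable ladder in each of these cases:*

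(i) $d(z)<0$;

(ii) *$e(z)>0$ and the support of $z$ contains a gift;*

(iii) *$e(z)=0$ and the support of $z$ contains a gift and a fee.*

*Proof.* (i) Take $X_1=0$, $X_2=z$, $\mu_2=1$, $W_1=0$ and $W_2=d(z)$. Then (A.1) reduces to $c(z)\le-\rho\mu_1d(z)$, which holds for large $\mu_1$.

(ii) Here $d(z)>0$. Let $X_1$ be a nonzero part of the gift coordinate with $d(z-X_1)>0$. Split $z-X_1$ into equal parts $X_2,\dots,X_K$. The numbers $E_k=e(X_1+\dots+X_k)$ lie between $d(X_1)>0$ and $e(z)>0$. So for large $K$, the recipe applies with $h_k=d(X_k)/E_k$. By (A.4), both inequalities in (A.1) hold with equality.

(iii) Let $X_{K+1}$ be the fee coordinate, and apply (ii) to $z-X_{K+1}$. Then $T_KW_K=c(X_{K+1})/\rho$. Add a bottom rung of any mass, with vector $X_{K+1}$ and $W_{K+1}=0$. Again (A.1) holds with equality. ∎

## Appendix B: Proof of Theorem 1, Statements 2 and 3

Let $b^0$ be a pure Nash equilibrium that gives player 1 the payoff $w$, normalized to zero. In both statements $\rho^*<1$, so $d_1$ is not constant. Since $\overline u_2>\underline u_2$, every outcome in $\mathcal I$ can be approximated by outcomes with full support and $u_2>\underline u_2$.

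**Statement 2.** As $\rho_1>\rho^*$, some $\pi\in\mathcal I$ has $d_1(\pi)<0$ or $e_1(\pi)>0$. We may take $\pi$ to have full support on $A$ and $u_2(\pi)>\underline u_2$. If $e_1(\pi)>0$, then $d_1(\pi)>0$, so some $(a_1^*,a_2)$ is a gift.

In either case, Lemma 5 gives a sustainable ladder. Scale its mass to one, multiply its vectors by a small $\varepsilon>0$, and complete each rung's lottery with $b^0$. The outcome is $\varepsilon\pi+(1-\varepsilon)b^0$, which gives player 2 more than $\underline u_2$.

Mix into every rung a small weight on some $(a_1^*,a_2)$ with $u_1(a_1^*,a_2)<\overline u_1$. All values $V_k$ are now below $\overline u_1$, and Lemma 4(b) applies.

**Statement 3.** We find outcomes $\pi^0$ and $\pi$ such that $\pi$ has full support and

$$c_1(\pi^0)=0,\qquad d_1(\pi)<d_1(\pi^0),\qquad u_2(\pi^0)\ge\underline u_2,\qquad u_2(\pi)>\underline u_2.$$

Suppose first that $a_1^*$ minmaxes player 2. Any element of $\mathcal I$ with $c_1=0$ is then a lottery over Nash equilibria, so it has $d_1\le0$. If $d_1\ge0$ held throughout $\mathcal I$, checking the vertices would give $\rho^*>0$. So we can take $\pi^0=b^0$ and choose $\pi$ with $d_1(\pi)<0$.

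Suppose instead that $a_1^*$ does not minmax player 2. Let $\pi^0=(a_1^*,\alpha_2)$, where $\alpha_2$ has full support and is close to a best reply. Then $u_2(\pi^0)>\underline u_2$ and $\underline u_1<d_1(\pi^0)<\overline u_1$. A suitable $\pi$ exists near $\pi^0$.

Now use two rungs, playing $\pi^0$ on top and $\pi$ below, with masses given by

$$\mu_2\,c_1(\pi)=\rho_1\mu_1\big(d_1(\pi^0)-d_1(\pi)\big),\qquad\mu_1+\mu_2=1.$$

Then (A.1) holds with $V_1=d_1(\pi^0)$ and $V_2=d_1(\pi)$, and $\mu_2/\rho_1$ is bounded away from zero. Apply Lemma 4(b). The values do not depend on $\rho_1$, so a single bound $\overline N$ makes (A.2), and (A.3) when it is needed, valid probabilities for every $\rho_1$. ∎

## Appendix C: Proof of Theorem 2

The inclusions follow from Lemma 1. For convergence, we discretize one population at a time. Keep the normalization $u_i(b^0)=0$.

Fix a population and a probability space $Y$ of partner types. A *bundle* is a bounded measurable map $x:Y\to\mathbb R_+^{B\setminus\{b^0\}}$, identified up to null sets. Let $[x]$ be its mean, and let $\|x\|=\operatorname{ess\,sup}_y\sum_b|x^b(y)|$. Evaluate $u,d,c,e$ at the mean.

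A rung of mass $\mu_k$ can *carry* a bundle $X_k$ if $\|X_k\|\le\mu_k$. Against type $y$, it then plays each $b\ne b^0$ with probability $X_k^b(y)/\mu_k$, and plays $b^0$ otherwise.

Let $G(x)$ be the infimum of the total mass of finitely many sustainable ladders whose rungs carry bundles summing to $x$. By the scaling properties of (A.1), $G$ is subadditive and positively homogeneous, and any total mass above $G(x)$ can be used.

**Lemma 6.** *Let $x(t)$, $t\in(0,1]$, be jointly measurable bundles of norm at most one. Suppose their means, completed with $b^0$, satisfy (2.2). Then $\overline x=\int_0^1x(t)\,dt$ has $G(\overline x)\le1$.*

*Proof.* Let $z=[\overline x]$, and let $S$ be its support. If $c(z)=0$, a single rung suffices. So assume $c(z)>0$.

Call the path *tight* if $v(1)=0$, $v=d$ almost everywhere, and $S$ contains a fee. Let $H=\mathbb R^S\cap\{e=0\}$ if the path is tight, and $H=\mathbb R^S$ otherwise. By (3.3), $z\in H$.

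*Step 1: Small remainders need little mass.* Let $\mathcal K$ be the convex cone generated by the vectors covered by Lemma 5. We claim that $\mathcal K$ contains a neighborhood of $z$ in $H$.

If $d(z)<0$, case (i) of Lemma 5 applies near $z$. Otherwise, Lemma 2(c) gives a gift $b^+\in S$. If the path is tight, case (iii) applies near $z$ in $H$. If $e(z)>0$, case (ii) applies near $z$. By (3.3), two possibilities remain.

- Suppose $v(1)<0$. Split $z=z^++z^-$ over $\{v\ge0\}$ and $\{v<0\}$, so that $e(z^+)\ge0$ and $d(z^-)<0$. For small $\varepsilon>0$, the vector $z'=(1-\varepsilon)z^++\varepsilon^2b^+$ satisfies (ii). The vector $z-z'$ is positive on $S$ and satisfies (i), as do all nearby vectors in $\mathbb R^S$.

- Suppose $v(1)=0$, $e(z)=0$, $v=d$ almost everywhere, and $S$ contains no fee. If $d\ge0$ on $S$, then $c\le\kappa d$ on $S$ for some $\kappa$. By (3.2), $-\rho tv'\le\kappa v$, so Gronwall's inequality gives $v\equiv0$. This contradicts $c(z)>0$. Hence some $b^-\in S$ has $d(b^-)<0$. For small $\varepsilon>0$, all vectors near $z-\varepsilon b^-$ satisfy (ii), and $\varepsilon b^-$ satisfies (i).

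This proves the claim. Some neighborhood $U$ of $z$ in $H$ therefore lies in the cone generated by finitely many vectors covered by Lemma 5. Fix a ladder for each of them.

Suppose $[x']$ is a positive multiple of a point of $U$. Then it is a non-negative combination of these vectors. Divide each coordinate of $x'$ among the rungs of these ladders in the corresponding proportions. Each rung receives a bundle of norm at most $\|x'\|$. Scaling the masses so that the smallest equals $\|x'\|$ gives

$$G(x')\le\kappa_0\|x'\|,\tag{C.1}$$

where $\kappa_0$ does not depend on $x'$.

*Step 2: Flatten the path at the top and near $v=0$.* Fix $\eta\in(0,1)$. If $v(0+)\ne0$, obtain a bundle $\beta$ from $\frac1s\int_0^sx$ by deleting all profiles with $c>0$. By Lemma 2(b), we can fix $s$ so small that

$$c(\beta)=0,\qquad\|\beta\|\le1,\qquad\beta\le\overline x/s,\qquad0<v(0+)/d(\beta)<1+\eta.$$

For small $\omega>0$, modify $(x,v)$ to $(\tilde x,\tilde v)$ on at most two disjoint intervals, which we call *flat*:

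- On $Z=\{|v|<\omega\}$, set $\tilde v=0$. Keep $\tilde x=x$ where $v=0$, and set $\tilde x=0$ on the rest of $Z$.
- If $v(0+)\ne0$, then on $(0,\omega]$ set $\tilde v=v(\omega)$ and $\tilde x=\beta\,v(\omega)/d(\beta)$.

Almost everywhere on $\{v=0\}$ we have $v'=0$, and hence $c=d=0$ by (3.2). So on each flat interval, $\tilde v$ is constant, and almost everywhere $c(\tilde x)=0$ and $d(\tilde x)=\tilde v$. One flat interval begins at $0$. The function $\tilde v$ is non-increasing, and $\|\tilde x(t)\|\le1+\eta$.

*Step 3: Cut the path into rungs.* Take a partition $0=t_0<\dots<t_K=1$ in which each flat interval is one cell and the other cells are short. Let $\Delta_k=t_k-t_{k-1}$, and define

$$X_k=\int_{t_{k-1}}^{t_k}\tilde x,\qquad F_k=\int_{t_{k-1}}^{t_k}\tilde v,\qquad E_k=t_k\tilde v(t_k-).$$

Set $h_k=\Delta_k/t_k$ on flat cells and $h_k=F_k/E_k$ on the others. Then $h_1=1$, and $h_kE_k=F_k$ for every $k$.

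Off the flat intervals, $t$ and $|v|$ are bounded away from zero and $v$ is uniformly continuous. So $h_k=(1+o(1))\Delta_k/t_k$ uniformly as the short cells shrink. The recipe of Appendix A therefore applies, and

$$\frac{T_k}{t_k}=\prod_{j>k}\frac{1-h_j}{1-\Delta_j/t_j}\to1,\qquad\frac{\mu_k}{\Delta_k}\to1,$$

uniformly in $k$.

Within each cell, $d(\tilde x)\le\tilde v$ and $\tilde v-u(\tilde x)=\rho\big(\tilde v-(t\tilde v)'\big)$. Between cells, $\tilde v$ can only jump down. Integrating gives

$$d(X_k)\le F_k\le u(X_k)+\rho\,(E_{k-1}-E_k+F_k).$$

By (A.4), this is exactly (A.1). For a fine partition, multiplying all masses by $1+2\eta$ lets every rung carry its bundle.

*Step 4: Keep the total in $H$.* Only the tight case needs an adjustment. There $Z$ is the last cell, $W_K=0$, and $T_{K-1}W_{K-1}=\omega t_{K-1}$.

Let $\phi$ be the multiple of a fee coordinate of $\overline x$ with $c(\phi)=\rho\omega t_{K-1}$. Add $\phi$ to the last rung and raise that rung's mass by $\|\phi\|=O(\omega)$. Condition (A.1) still holds.

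In the tight case, (3.3) reads $e(\int_0^tx)=tv(t)$. The modification on $(0,\omega]$ preserves this integral, and $e(\tilde x)=0$ on $Z$. So the new total has $e=\omega t_{K-1}-c(\phi)/\rho=0$.

*Step 5: Add the remainder.* Let $\widehat x$ be the total bundle of the ladder just constructed. Then $[\widehat x]\in H$ and $G(\widehat x)\le1+2\eta+O(\omega)$. As $\omega\to0$, the set $\{0<|v|<\omega\}$ has vanishing measure, so $\|\widehat x-\overline x\|\to0$. Also, $\widehat x\le(1+O(\omega))\overline x$.

For small $\omega$, it follows that $x'=(1+\eta)\overline x-\widehat x$ is a bundle with $\|x'\|\le2\eta$ and $[x']/\eta\in U$. By (C.1),

$$(1+\eta)G(\overline x)\le G(\widehat x)+G(x')\le1+3\eta+2\kappa_0\eta.$$

Since $\kappa_0$ does not depend on $\eta$, letting $\eta\to0$ proves the lemma. ∎

**Statement 1.** Take a norm that is sustainable for both populations, with outcome $\pi$, and fix $\varepsilon\in(0,1)$.

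Apply Lemma 6 to population 1, with $Y$ the ranks of population 2. Since $G((1-\varepsilon)\overline x)<1$, sustainable ladders of total mass one carry $(1-\varepsilon)\overline x$. Population 2's average lottery at rank $t$ becomes $(1-\varepsilon)m_2(t)+\varepsilon b^0$, which still satisfies (2.2).

Now apply Lemma 6 in the same way to population 2, with $Y$ the rungs of population 1. This multiplies the mean vector of each rung of population 1 by $1-\varepsilon$, so its ladders remain sustainable.

We obtain a finite norm with outcome $(1-\varepsilon)^2\pi+(1-(1-\varepsilon)^2)b^0$. By Lemma 4(a), this outcome lies in $\mathcal E$ for all large $N_1,N_2$. Applying the argument to a finite $\varepsilon$-net of $\mathcal F(\rho_1,\rho_2)$ gives Hausdorff convergence.

**Statement 2.** By Appendix B and Lemma 1, the convex set $\mathcal F_1(\rho_1)$ contains an outcome with $u_2>\underline u_2$. Such outcomes are therefore dense in it.

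For each of them, apply Lemma 6 to population 1, with $Y$ a single point. As in Appendix B, mix in a small weight on a profile with $c_1=0$ and $u_1<\overline u_1$. Then apply Lemma 4(b). A finite net again gives Hausdorff convergence. ∎

## Appendix D: Proof of Theorem 3

Here $b^0=(D,D)$. For player $i$, the only gift is the profile in which only his partner cooperates, and the only fee is the profile in which only he does.

**Statement 1.** Take a norm that is sustainable for both populations. Let $z_0$ be the probability of $(C,C)$, and let $z_i$ be the probability that only player $i$ cooperates.

If player $i$ ever cooperates, Lemma 2(c) gives $z_{-i}>0$. Applying it to his partner then gives $z_i>0$. Since $v_i\ge0$, (3.3) gives $e_i(\overline m)\ge0$, which is (4.1).

Conversely, a solution $z$ of (4.1) satisfies case (ii) or (iii) of Lemma 5 for both populations. Take ladders of mass one, with rungs $(\mu_k,X_k)$ and $(\mu'_j,X'_j)$. For small $\varepsilon>0$, let rungs $k$ and $j$ play each $b$ in the support of $z$ with probability

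$$\frac{\varepsilon\,X_k^b\,X_j'^{\,b}}{\mu_k\,\mu_j'\,z^b},$$

and play $(D,D)$ otherwise. The resulting vectors are $\varepsilon X_k$ and $\varepsilon X'_j$, so Lemma 4(a) applies.

In a symmetric environment, adding the two inequalities in (4.1) gives

$$2\big(g-\rho(1+g)\big)z_0+\big(l-\rho(1+g)\big)(z_1+z_2)\le0.\tag{D.1}$$

This is equivalent to (4.1) when $z_1=z_2$. It has a solution with $z_1,z_2>0$ exactly under the condition in statement 2.

**Statement 3.** When $l\le g$, that condition reduces to $\rho\ge l/(1+g)$.

For the bound on $N$, let $\overline V_i$ be the supremum of player $i$'s values over records of positive mass. A player with value $V$ can defect and erase, so he cooperates only if $N(\overline V_i-V)\ge l$. Hence a positive mass of each population never cooperates, and so $\overline V_i<1+g$. Since $V\ge0$, cooperation requires $N(1+g)>l$.

Conversely, suppose both inequalities hold. The following construction works for any $g,l>0$. There are two records, junior and senior. A junior who discloses $C$ becomes a senior for life. Juniors cooperate with seniors, and all other actions are $D$.

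Let juniors have mass $\mu=l/(N(1+g))<1$. Let a newcomer start as a senior with probability

$$\psi=(1-\mu)\Big(1-\frac{l}{\rho(1+g)}\Big)\in[0,1).$$

Then $1-\mu=\psi+(N/\rho)\mu(1-\mu)$, which by (2.1) is the steady-state condition. A senior's value is $(1+g)\mu=l/N$, and a junior's is zero. Juniors always face $D$, and are indifferent between their two actions. So this is an equilibrium.

**First-order records in statement 2.** The preceding design is first order and covers $\rho(1+g)\ge l$. So suppose $g<\rho(1+g)<l$. Choose $z_1=z_2>0$ and $z_0>0$ so that (4.1) holds with equality.

In case (iii) of Lemma 5, put the entire gift coordinate on the top rung. Middle rungs then play only $(C,C)$ and $(D,D)$, and the bottom rung always faces $D$. Every rung has $V_k=d_k$, and all gaps $\Gamma_k$ are positive.

Promote a player only after a disclosed $C$, with probability $g/(N\Gamma_k)$ on middle rungs and $l/(N\Gamma_k)$ on the bottom rung. These rules are first order and agree with (A.2) under prescribed play. A middle player is indifferent against $C$, and prefers $D$ against $D$ because $l>g$. A bottom player is indifferent. So we again have an equilibrium. ∎

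## Appendix E: Proof of Theorem 4

For a player $i$ of rank $t$, let $q_i(t)$ be his probability of cooperating and $\xi_i(t)$ his partner's. Then $d_i=(1+g_i)\xi_i$ and $0\le v_i\le1+g_i$.

**Statement 1.** Let $\Lambda=\rho_1(1+g_1)/g_1$ and $t^*=e^{-\Lambda}$. Since $c_1=g_1q_1$, integrating (3.2) gives $\int_0^1q_1(t)/t\,dt\le\Lambda$. Therefore

$$\int_0^1q_1\le\int_0^1q_1(t)\Big(1-\frac{t^*}{t}\Big)dt+t^*\Lambda\le\int_{t^*}^1\Big(1-\frac{t^*}{t}\Big)dt+t^*\Lambda=1-t^*.$$

To attain this bound, let $q_1(t)=\mathbf 1\{t>t^*\}$ and $\xi_1(t)=\min\{1,-(\log t)/\Lambda\}$. The bounded function $(1+g_1)\xi_1$ solves the equation in (3.2), so it equals $v_1$, and (2.2) holds.

We have $\int\xi_1=(1-t^*)/\Lambda$. So player 2's payoff is $(1-t^*)(1+g_2-g_2/\Lambda)$, which is positive when $\rho_1>\rho^*$. Statement 2 of Theorem 2 completes the proof.

**Statement 2.** The ranges on which $M=0$ follow from the first part of Appendix D.

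Suppose the more junior partner cooperates and the more senior partner defects. Then $q_i(t)=t$ and $\xi_i(t)=1-t$, so

$$v_i(t)=1+g-\frac{1+g+l}{1+\rho}\,t.$$

Condition (2.2) holds exactly when $\rho\ge l/(1+g)$. So $M\ge1/2$ on that range.

Now let $l\le g$ and $\rho=l/(1+g)$, and take any norm that is sustainable for both populations. Each $e_i(\overline m)$ is non-negative, while their sum is $2(1+g)(1-g/l)z_0\le0$. So both are zero, and $(g-l)z_0=0$.

Thus $c_i=lq_i$ almost everywhere, and (3.3) gives $v_i=d_i$ and $v_i(1)=0$. By (3.2), $\xi_i(t)=\int_t^1q_i(\tau)/\tau\,d\tau$. Fubini's theorem then gives

$$\int_0^1q_i=\int_0^1\big(q_i(t)-\xi_i(t)\big)\log t\,dt.$$

Let $\chi_i(t_1,t_2)\in[0,1]$ be the probability that player $i$ cooperates at ranks $(t_1,t_2)$. Adding across populations,

$$\int_0^1(q_1+q_2)=\iint(\chi_1-\chi_2)(\log t_1-\log t_2)\le\iint|\log t_1-\log t_2|=1.$$

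Hence $M=1/2$ at the cutoff.

Finally, let $l>g$, and let $\varepsilon=\rho(1+g)-g\downarrow0$. By (D.1), $z_1+z_2=O(\varepsilon)$. The function $\rho e_i$ equals $\varepsilon$ at $(C,C)$, equals $\rho(1+g)$ at player $i$'s gift, and is non-positive elsewhere. So (3.3) gives $tv_i(t)=O(\varepsilon)$, uniformly over ranks and sustainable norms. Therefore

$$\int_0^1\xi_i\le\int_0^1\min\{1,O(\varepsilon)/t\}\,dt\to0.\qquad∎$$

## References

Aumann, R. and M. Maschler (1995). *Repeated Games with Incomplete Information*. MIT Press.

Bulow, J. and K. Rogoff (1989). "Sovereign Debt: Is to Forgive to Forget?" *American Economic Review* 79.

Clark, D., D. Fudenberg and A. Wolitzky (2019). "Steady-State Equilibria in Anonymous Repeated Games, I: Trigger Strategies in General Stage Games." Working paper.

Clark, D., D. Fudenberg and A. Wolitzky (2021). "Record-Keeping and Cooperation in Large Societies." *Review of Economic Studies* 88.

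Crémer, J. (1986). "Cooperation in Ongoing Organizations." *Quarterly Journal of Economics* 101.

Ellison, G. (1994). "Cooperation in the Prisoner's Dilemma with Anonymous Random Matching." *Review of Economic Studies* 61.

Friedman, E. and P. Resnick (2001). "The Social Cost of Cheap Pseudonyms." *Journal of Economics & Management Strategy* 10.

Hellwig, C. and G. Lorenzoni (2009). "Bubbles and Self-Enforcing Debt." *Econometrica* 77.

Kandori, M. (1992). "Social Norms and Community Enforcement." *Review of Economic Studies* 59.

Ke, R., J. Li and M. Powell (2018). "Managing Careers in Organizations." *Journal of Labor Economics* 36.

Pei, H. (2024). "Community Enforcement with Endogenous Records." arXiv:2401.00839.

Pei, H. (2025). "Community Enforcement with Endogenous Records." *Review of Economic Studies*, doi:10.1093/restud/rdaf049.

Samuelson, P. (1958). "An Exact Consumption-Loan Model of Interest with or without the Social Contrivance of Money." *Journal of Political Economy* 66.

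Takahashi, S. (2010). "Community Enforcement when Players Observe Partners' Past Play." *Journal of Economic Theory* 145.
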